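# Computing the Li–Stephens Model in Run-Compressed Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Li–Stephens copying model on a panel of $h$ haplotypes and $m$ sites can be evaluated exactly, for any fixed ploidy $p$, in $O\big(r\,h^{p-1}\log(2hm/r)\big)$ worst-case time, where $r$ is the number of runs in the positional Burrows–Wheeler transform of the panel. The bound covers the likelihood, all posterior genotype probabilities and a Viterbi path, and it is never above the classical $O(h^pm)$. When $r=O(m)$, the cost per site falls from $h$ to $\log h$ for a haploid sample, and from $h^2$ to $h\log h$ for a diploid one. Under the Strong Exponential Time Hypothesis, the bound is optimal up to subpolynomial factors. As a consequence of the method, on panels drawn from the coalescent a haploid query takes expected time polylogarithmic in the panel size.

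## 1 Introduction

Much of statistical genetics rests on describing a new genome as an imperfect mosaic of known ones. The hidden Markov model of Li and Stephens [13] makes this precise, and its variants are used for phasing and imputation [5, 14, 20], pangenome genotyping [7] and ancestry inference [12]. On a panel of $h$ haplotypes and $m$ sites, the classical algorithms take $\Theta(hm)$ time for a haploid sample and $\Theta(h^2m)$ time for a diploid one [14]. Large panels, however, are very repetitive. Durbin's positional Burrows–Wheeler transform (PBWT) [6] turns this repetitiveness into runs of equal symbols, and indexes whose size is proportional to the number $r$ of runs support exact matching and navigation [2, 3, 4].

Several works have tried to make the model itself sublinear in the number of its states. Imputation tools often select a subset of the panel [20], which changes the answer, and minimal positional substring covers [21] solve a combinatorial problem without mismatches. Among exact methods, Lunter [15] finds Viterbi paths with a Burrows–Wheeler search whose observed running time is independent of $h$, and Kelleher et al. [11] compress the Viterbi values along a given genealogy. Rosen and Paten [19] compute the haploid likelihood by visiting only the carriers of rare alleles, in observed average time $O(mh^{0.35})$. Closest to our approach are the blockwise methods of Paul and Song [17] and Das et al. [5], which merge the haplotypes that coincide inside a window. They use one level of windows: if $\ell$ sites show $\Theta(\ell)$ distinct haplotypes, the haploid cost per site is of order $h/\ell+\ell\ge\sqrt h$. We know of no earlier algorithm that computes the likelihood in time near-linear in $r$, or the diploid likelihood in time near-linear in $h$ per site on panels with few runs.

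Here we obtain both, for arbitrary site-dependent recombination and emission probabilities. The difficulty is most visible in the diploid model. When one chromosome switches to another haplotype, the probability that is redistributed depends on the exact haplotype copied by the other chromosome. States with equal alleles therefore do not undergo equal updates. Our solution is to classify the histories in a window by the set of chromosomes that switch in it. Those that do not switch can be absorbed into the emissions, which lowers the ploidy. Those that do switch can be simulated on at most two states per run of the window. Each resulting problem has the same form as the original, and only one of them has full ploidy, so the reduction can be applied recursively at little cost.

The total time is $O(rh^{p-1}\log(2hm/r))$, starting from the run-length PBWT. It follows that the exact coancestry matrix of a panel [12] can be computed in $O(rh\log(2hm/r))$ time instead of $O(h^2m)$. We also bound the cost by the number of mutations and recombinations in an unknown genealogy of the panel. Finally, we show that the factor $rh^{p-1}$ cannot be improved polynomially unless the Strong Exponential Time Hypothesis (SETH) fails.

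### 1.1 Notation

The panel is an $h\times m$ matrix $X$. Rows are haplotypes, columns are *sites*, and the alleles occurring at site $t$ are numbered $0,\dots,\sigma_t-1$. We write $[n]=\{1,\dots,n\}$. A *window* is an interval of sites. Logarithms are in base 2.

Let $\prec_0$ order the rows by index, and let $\prec_t$ be obtained from $\prec_{t-1}$ by a stable sort on the allele at site $t$. Column $t$ of the PBWT lists the alleles $X[i,t]$ in the order $\prec_{t-1}$. A *run* is a maximal interval of equal alleles in such a column. Column $t$ has $r_t$ runs, and $r=\sum_t r_t$, so that $m\le r\le hm$. The input lists the allele and the length of each run.

The sample has $p$ chromosomes, which we call *copies*. The ploidy $p$ is fixed, and hidden constants depend only on $p$. Each copy independently starts on row $i$ with probability $\pi_i$. Before site $t$, with probability $\rho_t$, it *switches*: it draws its row again from $\pi$, possibly obtaining the same row. We set $\rho_1=0$. If the copies carry the tuple of alleles $\alpha$ at site $t$, the data at that site have probability $E_t(\alpha)$. We only assume that $E_t$ can be evaluated in constant time, so mutation, missing data and sequencing likelihoods are all covered.

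It is convenient to work over an arbitrary commutative semiring $K$, with parameters $\pi_i,a_{tj},b_{tj},E_t(\alpha)\in K$. For $u\in[h]^p$, let $F_0(u)=\prod_j\pi_{u_j}$ and

$$
F_t(u)=E_t\big(X[u_1,t],\dots,X[u_p,t]\big)\sum_{v\in[h]^p}F_{t-1}(v)\prod_{j=1}^p\big(a_{tj}\mathbf 1_{u_j=v_j}+b_{tj}\pi_{u_j}\big).\tag{1}
$$

Our goal is $Z=\sum_uF_m(u)$. Two cases matter most.

* Over the nonnegative reals, with $a_{tj}=1-\rho_t$ and $b_{tj}=\rho_t$, the value $Z$ is the *likelihood*.
* Suppose that all rows have the same weight $\pi_*$, as in [13]. Over $(\mathbb R_{\ge0},\max,\times)$, with $a_{tj}=1-\rho_t+\rho_t\pi_*$ and $b_{tj}=\rho_t$, the value $Z$ is the probability of a most likely path, or *Viterbi path*.

Expanding (1) writes $Z$ as a sum over *histories*. A history chooses an initial tuple of rows and then, for each site and copy, either a stay (factor $a_{tj}$) or a switch to some row $i$ (factor $b_{tj}\pi_i$).

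We assume that the rows are distinct. Equal rows can be merged by adding their weights in $K$: summing (1) over them shows that $Z$ is unchanged, and $r$ does not grow. We use a word RAM in which an operation of $K$ has unit cost and an element of $K$ takes one word, as in the classical bounds.

## 2 Algorithm

The algorithm sees the panel only through a *hierarchy*, which Section 3 constructs. This is an ordered tree whose nodes are windows. The root is $[m]$, the children of a node partition it from left to right, and the leaves are single sites. Each node $W$ carries a partition $P_W$ of the rows into *blocks*, with three properties:

1. Rows in the same block of $P_W$ agree on all sites of $W$. At a leaf, each block stores its allele.
2. If $C$ is a child of $W$, each block of $P_W$ lies inside a block of $P_C$ and stores a pointer to it.
3. The blocks of the root are the single rows.

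We first generalize (1) to a class of recurrences that is preserved when we pass from a node to a child. The algorithm then applies this reduction recursively.

### 2.1 State Collapsing

A *system* on a node $W$ is a tuple $(Q,S,\lambda,\mu,e)$ consisting of:

* a nonempty set $Q\subseteq[p]$ of *active* copies;
* a finite set $S$ of *states*, each assigned to a block of $P_W$, so that a state $z$ has an allele $x_t(z)$ at every $t\in W$;
* entry and exit weights $\lambda,\mu:S\to K$;
* for each $t\in W$, a function $e_t$ from $Q$-tuples of alleles to $K$.

On tuples of states, $x_t$ acts entrywise, while $\lambda$ and $\mu$ denote the product over the entries. Site $t$ acts on arrays $F:S^Q\to K$ by

$$
(A_tF)(u)=e_t(x_t(u))\sum_{v\in S^Q}F(v)\prod_{j\in Q}\big(a_{tj}\mathbf 1_{u_j=v_j}+b_{tj}\lambda(u_j)\mu(v_j)\big).\tag{2}
$$

For a window $C\subseteq W$, the operator $A_C$ applies the sites of $C$ from left to right. Recurrence (1) is the system on the root with $Q=[p]$, $S=[h]$, $\lambda=\pi$, $\mu=1$ and $e=E$.

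If $C$ is $W$ or a child of $W$, its *stay table* is

$$
D_C(I)=\prod_{t\in C}\Big(e_t(x_t(I))\prod_{j\in Q}a_{tj}\Big),\qquad I\in P_C^{\,Q},
$$

where $x_t(I)$ is the tuple of alleles of the blocks in $I$.

Fix a system on $W$, an array $F$ and a child $C$. Let $c$ send each block of $P_W$, and each state assigned to it, to the block of $P_C$ containing it. We give every block $I\in P_C$ two states, an *old* state $I^\circ$ and a *new* state $I^\bullet$. They represent a copy before and after its first switch in $C$. Let $S'$ be the set of these states, with weights

$$
\lambda'(I^\circ)=0,\qquad \mu'(I^\circ)=1,\qquad \lambda'(I^\bullet)=1,\qquad \mu'(I^\bullet)=\sum_{z\in S:\ c(z)=I}\lambda(z)\mu(z).
$$

The map $c$ and the marks $\circ,\bullet$ apply to tuples entrywise.

For every nonempty $J\subseteq Q$ and every $y\in S^{Q\setminus J}$, we define a system $(J,S',\lambda',\mu',e^y)$ on $C$ by *freezing* the copies outside $J$ in the states $y$:

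$$
e^y_t(\alpha)=e_t\big(\alpha,x_t(y)\big)\prod_{j\in Q\setminus J}a_{tj}.
$$

For $J=Q$ there is exactly one choice of $y$, the empty tuple. The initial array of this system is

$$
G_{J,y}(I^\circ)=\sum_{v\in S^J:\ c(v)=I}\mu(v)\,F(v,y),\qquad I\in P_C^{\,J},\tag{3}
$$

and it is zero on tuples containing a new state. Let $G'_{J,y}$ be the result of applying all sites of $C$ to $G_{J,y}$ in this system. These arrays suffice to carry $F$ across $C$.

**Lemma 1.** *For every $u\in S^Q$,*

$$
(A_CF)(u)=D_C(c(u))\,F(u)+\sum_{\emptyset\ne J\subseteq Q}\lambda(u_J)\;G'_{J,\,u_{Q\setminus J}}\big(c(u_J)^\bullet\big).\tag{4}
$$

*Proof.* By (2), the left side is a sum over the histories on $C$ that end in $u$. Suppose that copy $j$ switches $\ell_j$ times in such a history. Let $z_{j,0},\dots,z_{j,\ell_j}=u_j$ be the states it occupies in turn. Here $z_{j,0}$ is its state before $C$, and consecutive states may coincide.

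The *outline* of the history records, for each copy, its switch sites and the blocks $I_{j,i}=c(z_{j,i})$. By property 1, the outline determines the allele of every copy at every site of $C$. It therefore determines the product $\Gamma$ of all factors $e_t$, $a_{tj}$ and $b_{tj}$ in the history.

Let $J=\{j:\ell_j\ge1\}$. Exactly one history has $J=\emptyset$, and it contributes $D_C(c(u))F(u)$. If $J\ne\emptyset$, the other copies remain in $y=u_{Q\setminus J}$, and the history has weight

$$
\Gamma\cdot F\big((z_{j,0})_{j\in J},\,y\big)\prod_{j\in J}\Big(\mu(z_{j,0})\,\lambda(u_j)\prod_{i=1}^{\ell_j-1}\lambda(z_{j,i})\mu(z_{j,i})\Big).
$$

Fix the outline. The states $z_{j,i}$ with $j\in J$ and $i<\ell_j$ then range independently over the states that $c$ sends to $I_{j,i}$. By distributivity, the histories with this outline have total weight

$$
\lambda(u_J)\cdot\Gamma\cdot G_{J,y}\big((I^\circ_{j,0})_{j\in J}\big)\prod_{j\in J}\prod_{i=1}^{\ell_j-1}\mu'(I^\bullet_{j,i}).\tag{5}
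$$

Now expand $G'_{J,y}(c(u_J)^\bullet)$ into histories of the system on $C$. A history has weight zero if some copy starts in a new state or switches into an old one. In every other history, each copy $j\in J$ starts old and ends new. It thus switches at least once and visits states $I^\circ_{j,0},I^\bullet_{j,1},\dots,I^\bullet_{j,\ell_j}$, with $I_{j,\ell_j}=c(u_j)$. These histories are in bijection with the outlines whose set of switching copies is $J$.

The functions $e^y_t$ supply the alleles and the stay factors of the frozen copies. Hence the factors $e^y_t$, $a_{tj}$ and $b_{tj}$ of such a history multiply to $\Gamma$. Since $\mu'(I^\circ)=\lambda'(I^\bullet)=1$, its weight is (5) without the factor $\lambda(u_J)$. Summing over the outlines and over $J$ gives (4). ∎

### 2.2 Pseudocode

Algorithm 1 receives a node $W$, a system on $W$ and an array $F$. It returns $A_WF$ and $D_W$. We call it on the root with the array $F_0$, and we add up the entries of the returned array to obtain $Z$.

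```text
Algorithm 1: Advance(W, (Q,S,λ,μ,e), F)

 1  if W is a leaf {t} then
 2      for each j in Q, simultaneously for all u in S^Q:
            F(u) ← a[t,j]·F(u) + b[t,j]·λ(u_j)·Σ_z μ(z)·F(u with u_j replaced by z)
 3      for all u:  F(u) ← e_t(x_t(u))·F(u)
 4      return F and the table D_W computed from its definition
 5  D ← the table on P_W^Q with all entries 1
 6  for each child C of W, from left to right, do
 7      compute S', λ', μ'
 8      for each nonempty J ⊆ Q and each y in S^(Q∖J) do
 9          compute G[J,y] from F by (3)
10          (G'[J,y], D[J,y]) ← Advance(C, (J,S',λ',μ',e^y), G[J,y])
11      D_C ← the table returned by the call with J = Q
12      replace F by the right side of (4)
13      for all I in P_W^Q:  D(I) ← D(I)·D_C(c(I))
14  return (F, D)
```

Let $q=|Q|$ and $n_W=|S|$. We have $n_W=h$ at the root and $n_W=2|P_W|$ elsewhere.

Lines 1–4 handle one site. The transition in (2) is a product of transitions on single copies, so line 2 may apply them one at a time. Each inner sum is shared by $n_W$ tuples, and a leaf therefore costs $O(n_W^q)$.

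Lines 6–13 carry the array across one child at a time. By induction on the height, line 10 returns the arrays $G'_{J,y}$. The call with $J=Q$ has the same emissions as the current call, so line 11 obtains $D_C$. Line 12 is then correct by Lemma 1, and line 13 multiplies the stay tables of the children into $D_W$.

For a fixed $J$, line 9 reads each entry of $F$ once. It writes $n_W^{q-|J|}$ arrays of $(2|P_C|)^{|J|}$ entries each, and $|P_C|\le|P_W|\le n_W$. Apart from the recursive calls, a child thus costs $O(n_W^q)$ time and space.

The functions $e^y$ are never tabulated. In every call, $e_t$ is $E_t$ with the inactive copies fixed in known blocks of the current node, multiplied by their factors $a_{tj}$. We store these at most $p$ blocks and follow their pointers when descending. At a leaf, $e_t$ can then be evaluated in constant time.

## 3 Structures

We need a shallow hierarchy in which the number of blocks decreases quickly with depth. Its shape is derived from integer site weights $1\le w_t\le h$ with total $\omega\ge h$. For the PBWT these will be $w_t=r_t$. We call a hierarchy *$w$-bounded* if it has the shape described next and every non-root node satisfies $|P_W|\le w(W)$, where $w(W)=\sum_{t\in W}w_t$.

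Define the *size* of a window and the depth parameter by

$$
k(W)=\sum_{t\in W}\big(w_t+\lceil\omega/m\rceil\big),\qquad L=\log(2hm/\omega)\ge1.
$$

A site has size between $\omega/m$ and $2h$, and all sites together have size at most $3\omega$.

Scan the sites from left to right, closing a *chunk* as soon as its size reaches $h$. The remaining sites, if any, form the last chunk. The chunks are the children of the root. Each has size less than $3h$, and there are at most $3\omega/h+1\le4\omega/h$ of them.

A non-root node $W$ with at least two sites is split at the first site $t$ where the prefix size exceeds $k(W)/2$. Its children are the part before $t$, the leaf $\{t\}$ and the part after $t$, omitting empty parts. Every child that is not a leaf has size at most $k(W)/2$. The tree therefore has height $O(L)$, and it can be built in $O(\omega L)$ time.

For a non-root node $W$, summing over the nodes $V$ of its subtree gives

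$$
\sum_Vk(V)=O\big(k(W)L\big),\qquad\qquad \sum_Vk(V)^q\le3\,k(W)^q\quad(q\ge2).\tag{6}
$$

The first bound holds because nodes of equal depth are disjoint. For the second, the internal nodes at depth $\ell$ below $W$ are disjoint and have size at most $k(W)/2^\ell$, so they contribute at most $k(W)^q/2^{\ell(q-1)}$. The leaves are disjoint and contribute at most $k(W)^q$.

### 3.1 Hierarchy Implementation

We now obtain the partitions without decompressing the panel. We use the fact that a Burrows–Wheeler interval moves as a whole unless it contains a run boundary. The same fact underlies the sampling at run boundaries of Policriti and Prezza [18] and of the r-index [8].

Two rows belong to the same *bundle* of a window $W$ if, for every $t\in W$, they lie in the same run of PBWT column $t$.

**Lemma 2.** *The window $[s,t]$ has at most $1+\sum_{\tau=s}^t(r_\tau-1)$ bundles. Each bundle is an interval in each of the orders $\prec_{s-1},\dots,\prec_t$, and these orders agree on it.*

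*Proof.* We use induction on $t$, starting from the empty window $t=s-1$, which has one bundle. The bundles of $[s,t-1]$ and the runs of column $t$ are two partitions of $\prec_{t-1}$ into intervals. The bundles of $[s,t]$ are their nonempty intersections, so each of the $r_t-1$ run boundaries adds at most one bundle. An intersection is a subinterval of an earlier bundle, and hence an interval in all the earlier orders. It also lies inside a run, which the stable sort moves as a whole. ∎

Rows in a bundle agree on the window, and the bundles of a window refine those of its subwindows. Since the rows are distinct, Lemma 2 applied to $[m]$ gives $h\le r$. Taking $w_t=r_t$ and using bundles as blocks, we therefore obtain a $w$-bounded hierarchy with $\omega=r$.

**Lemma 3.** *This hierarchy, and the index of the first row of every run, can be computed from the run-length PBWT in $O(rL)$ time.*

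*Proof.* For a window $[s,t]$ we store the bundles with their lengths in two linked lists: the *left list*, sorted by $\prec_{s-1}$, and the *right list*, sorted by $\prec_t$. For a single site, the left list is the input. The right list is obtained by a stable counting sort in $O(r_t)$ time, since $\sigma_t\le r_t$.

Let $U$ and $V$ be adjacent windows, with $U$ first. The right list of $U$ and the left list of $V$ partition the same order. One simultaneous scan produces their nonempty intersections, which are the bundles of $U\cup V$, with pointers to the bundles containing them. The intersections inside any one bundle are produced consecutively and in order. Replacing each bundle in the left list of $U$ by its intersections thus gives the left list of $U\cup V$. The right list is obtained in the same way from the right list of $V$. This merge takes time linear in the number of bundles.

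A non-root node $W$ needs at most two merges, costing $O(k(W))$. By (6), the total is $O(rL)$. For the root, we keep an explicit array of the rows, initially in the order $\prec_0$. At each chunk we cut the array according to the left list, record the bundle of every row, and rearrange the array according to the right list. This costs $O(h)$ per chunk and $O(r)$ overall.

The last step also reveals the first row of every bundle of every chunk. In a merge, the first row of a bundle of $U$ or $V$ is the first row of the first intersection inside it. Visiting the merges in reverse order propagates the first rows down to the runs. ∎

### 3.2 Analysis

**Lemma 4.** *On a $w$-bounded hierarchy, Algorithm 1 computes $Z$ in $O(\omega h^{p-1}L)$ time, using $O(h^p)$ words in addition to the hierarchy.*

*Proof.* Let $T_q(W)$ be the cost of a call on $W$ with $q$ active copies. For each child, the call makes one recursive call with $q$ active copies and $\binom qi n_W^{q-i}$ calls with $i<q$ active copies. For an internal node, therefore,

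$$
T_q(W)\le\sum_{C\text{ child of }W}\left(T_q(C)+O\Big(n_W^q+\sum_{i=1}^{q-1}n_W^{q-i}\,T_i(C)\Big)\right).\tag{7}
$$

A leaf costs $O(n_W^q)$.

We show by induction on $q$ that $T_q(W)=O(k(W)^qL)$ for every non-root node $W$. Each node $V$ in the subtree of $W$ has at most three children and satisfies $n_V\le2k(V)$.

For $q=1$, unrolling (7) gives $O(\sum_Vk(V))$, and the first bound in (6) applies. For $q\ge2$, the induction hypothesis bounds the $O(\cdot)$ term of (7) at $V$ by $O(k(V)^qL)$. The coefficient of $T_q(C)$ is one, so unrolling gives $O(L\sum_Vk(V)^q)$, and the second bound in (6) applies.

The root has $h$ states and $O(\omega/h)$ children, each of size less than $3h$. By (7), each child costs $O(h^pL)$, which proves the time bound.

A call on $V$ needs $O(n_V^p)$ words, reused from one child to the next. Along the recursion stack, the sizes of the internal nodes below the root decrease geometrically from at most $3h$. The stack thus takes $O(h^p)$ words. ∎

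Lemmas 3 and 4 give our main result.

**Theorem 1.** *Fix $p\ge1$. Given the run-length PBWT of a panel with $h$ distinct rows, $m$ sites and $r$ runs, the value $Z$ of the $p$-ploid Li–Stephens model can be computed deterministically, over any commutative semiring, in*

$$
O\big(r\,h^{p-1}\log(2hm/r)\big)
$$

*time and $O(h^p+r\log(2hm/r))$ words of space.*

Since $\log(2x)=O(x)$ for $x=hm/r\ge1$, the time is always $O(h^pm)$. The algorithm neither subtracts nor divides elements of $K$.

Applications need posterior probabilities and paths as well as $Z$.

**Corollary 1.** *Suppose $Z>0$. Within the time bound of Theorem 1, and in space bounded by that time, one can compute:*

1. *the posterior probability of every allele tuple at every site, and of a switch of every copy at every site;*
2. *for every row, the posterior expected number of segments copied from it, where segments are delimited by switches;*
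3. *a Viterbi path, when the rows have equal weights.*

*Proof.* The control flow of Algorithm 1 depends only on the hierarchy. Its execution is thus a circuit of additions and multiplications with inputs $0$, $1$, $\pi_i$, $a_{tj}$, $b_{tj}$ and $E_t(\alpha)$. There are $\sum_t\sigma_t^p\le rh^{p-1}$ inputs of the last kind. Taking $K$ to be the semiring of polynomials over $\mathbb N$ shows that the circuit computes the sum of the monomials of all histories.

In the monomial of a history, the exponent of $E_t(\alpha)$ is 1 if the alleles at $t$ are $\alpha$, and 0 otherwise. Likewise, the exponent of $b_{tj}$ indicates a switch of copy $j$ at $t$. In a history of positive weight, the exponent of $\pi_i$ counts the segments copied from row $i$. The posterior expectation of the exponent of a variable $\xi$ is $(\xi/Z)\,\partial Z/\partial\xi$. All partial derivatives of a circuit can be evaluated by one backward pass in time linear in its size [1]. This proves items 1 and 2.

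For item 3, evaluate the circuit over $(\max,\times)$, and keep at each addition gate only one argument attaining the maximum. The pruned circuit has value $Z>0$. It computes a single monomial, which occurs in the original polynomial because no cancellation is possible. This is the monomial of an optimal history. Its variables are the inputs reachable from the output, so a graph search yields the alleles and the switch sites of each copy.

It remains to name a row for each segment. Some row has the required alleles on the whole segment. Since the weights are equal, any such row gives a history of the same value, and hence an optimal path.

We find one with the run-boundary sampling technique of [18], in the form used in [8]. For a segment starting at $s$, the rows matching it on $[s,t-1]$ form an interval of $\prec_{t-1}$. We maintain this interval and its first row. The first position in the interval that carries the required allele at $t$ is either the first position of the interval or the first position of a run. For $t=s$ the interval is the whole column, so the second case always holds. In both cases the row is known, by induction or by Lemma 3, and it becomes the first row of the next interval. A scan of the runs of column $t$ finds this position and the next interval in $O(r_t)$ time. The total is $O(r)$ per copy. ∎

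The coancestry matrix [12] records how many segments each haplotype is expected to copy from each of the others. Its row $i$ is given by item 2 with $p=1$, $\pi_i=0$ and haplotype $i$ as the sample. That haplotype can be read in $O(m)$ time by following the pointers of the hierarchy. The whole matrix therefore takes $O(rh\log(2hm/r))$ time.

Lemma 4 also relates the running time to the ancestry of the panel. A *genealogy* is a sequence of rooted binary trees $\mathcal T_1,\dots,\mathcal T_m$ whose leaves are the rows, with two properties. First, $\mathcal T_t$ is obtained from $\mathcal T_{t-1}$ by $R_t$ subtree prune-and-regraft moves, which represent recombinations; we set $R_1=0$. Second, $\mathcal T_t$ has $M_t$ marked edges, which represent mutations, and leaves joined by an unmarked path have the same allele at $t$. Let $R=\sum_tR_t$ and $M=\sum_tM_t$.

**Corollary 2.** *Suppose that the panel has a genealogy with $M$ mutations and $R$ recombinations. After polynomial-time preprocessing of the panel alone, the value $Z$ and the quantities in items 1 and 2 of Corollary 1 can be computed for any sample in $O\big((m+M+R)\,h^{p-1}\log(2h)\big)$ time.*

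*Proof.* Let $d(W)$ be the number of distinct rows on $W$, and put $w^*_t=1+M_t+R_t$. We first check that $d(W)\le w^*(W)$, which is a form of the haplotype bound of Myers and Griffiths [16].

Sweep $W$ from left to right, maintaining a partition of the leaves whose parts span vertex-disjoint subtrees of the current tree. Start with one part. Split the partition along every marked edge, and along every edge that is about to be pruned. An edge lies in at most one of the subtrees, so each split adds at most one part. No subtree uses an edge when it is pruned, so the move preserves disjointness. At the end, rows in the same part agree on $W$, which proves the inequality.

Without knowing the genealogy, compute from left to right

$$
w_t=\max_{s\le t}\big(d([s,t])-w([s,t-1])\big),
$$

as in the composite bound of [16]. Then $1\le w_t\le h$, and $d(W)\le w(W)$ for every window. In particular, $\omega\ge d([m])=h$. If $s$ attains the maximum, induction on $t$ gives

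$$
w([1,t])=w([1,s-1])+d([s,t])\le w^*([1,t]).
$$

Hence $\omega\le m+M+R$. Let the blocks of $P_W$ be the classes of rows that agree on $W$. This gives a $w$-bounded hierarchy in polynomial time. Now apply Lemma 4, where $L\le\log(2h)$, and differentiate the circuit as in Corollary 1. ∎

For example, draw $n$ haplotypes from the standard neutral coalescent with infinite sites, with scaled rates $\theta_{\rm mut}$ and $\theta_{\rm rec}$ for the region. Let $H_{n-1}=\sum_{i<n}1/i$. Then $m=M$ has expectation $\theta_{\rm mut}H_{n-1}$ [22]. The number of recombinations in ancestral material has expectation $\theta_{\rm rec}H_{n-1}$ [9], and each changes the local tree by at most one move. After equal rows are merged, Corollary 2 gives expected query time

$$
O\big((1+\theta_{\rm mut}+\theta_{\rm rec})\,n^{p-1}\log^2n\big).
$$

### 3.3 Lower Bound

For $p=1$, the time in Theorem 1 is within a logarithmic factor of the input size. For $p\ge2$ we give a conditional lower bound, for every polynomial relation between $r$ and $h$. SETH [10] states that for every $\delta>0$ there is a $\kappa$ such that $\kappa$-SAT on $N$ variables cannot be solved in $O(2^{(1-\delta)N})$ time. The first step of the proof is Williams' reduction from satisfiability to orthogonal vectors [23].

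**Theorem 2.** *Assume SETH, and fix $p\ge2$, a rational $\beta\ge1$ and $\varepsilon>0$. Neither the likelihood nor the Viterbi probability can be approximated within a factor 2 in $O\big((rh^{p-1})^{1-\varepsilon}\big)$ time. This holds even for binary panels with $r=h^{\beta+o(1)}$ and $r\le2m$, uniform $\pi$, and emissions that depend only on the number of copies carrying allele 1.*

*Proof.* Take a $\kappa$-CNF formula on $N$ variables. Let $\gamma=p+\beta-1$ and $\nu=\lfloor N/\gamma\rfloor$. Split the variables into $p$ groups of size $\nu$ and a last group of size $N-p\nu=(\beta-1)\nu+O(1)$.

For each assignment to a group $j\le p$, form a vector with three parts:

* one bit per clause, equal to 1 if the assignment does not satisfy the clause;
* $p$ type bits, all equal to 1 except the $j$-th;
* the $\nu$ bits of the assignment.

Let $\mathcal A$ be the set of these $p2^\nu$ distinct vectors, and let $\Delta=N^{O(1)}$ be their length. For each assignment to the last group, form a vector with its clause bits, ones on the type bits and zeros on the last $\nu$ bits. Let $\mathcal B$ be the list of these vectors.

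For $y\in\mathcal B$, let $n_y$ count the tuples $(x_1,\dots,x_p)\in\mathcal A^p$ such that no coordinate equals 1 in all of $x_1,\dots,x_p,y$. The type bits force such a tuple to contain one vector from each group. The formula is therefore satisfiable exactly when some $n_y$ is positive.

The panel has the row $(0x)^{|\mathcal B|}$ for each $x\in\mathcal A$, and one extra row $(10^\Delta)^{|\mathcal B|}$. Thus $h=p2^\nu+1$, and the $m_0=|\mathcal B|(\Delta+1)$ sites form one window for each $y\in\mathcal B$. Set $\rho_t=1$ at the first site of every window but the first, and $\rho_t=0$ elsewhere. In each window, the copies then draw fresh uniform rows and keep them.

At the first site of a window, the emission is 1 if all alleles are 0, is $1/8$ if all alleles are 1, and is 0 otherwise. At the site of a coordinate where $y$ has a 1, the emission is 0 if all alleles are 1. All other emissions are 1.

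In the window of $y$, the emissions of the $n_y$ counted tuples multiply to 1. Those of the tuple that uses only the extra row multiply to $1/8$, and all other tuples give 0. The likelihood and the Viterbi probability are, respectively,

$$
\prod_{y\in\mathcal B}h^{-p}\big(\tfrac18+n_y\big)\qquad\text{and}\qquad\prod_{y\in\mathcal B}h^{-p}\max\big(\tfrac18,\mathbf 1_{n_y>0}\big).
$$

Both equal $(8h^p)^{-|\mathcal B|}$ if the formula is unsatisfiable, and both are at least eight times larger otherwise. An approximation within a factor 2, given in floating point, distinguishes the two cases.

Finally, append $hm_0$ all-zero sites with $\rho_t=0$ and emission 1. They change neither value and add one run each. Now $hm_0\le r\le2hm_0\le2m$, and $hm_0=h^{\beta+o(1)}$.

The instance and its run-length PBWT can be built in $2^{\beta N/\gamma}N^{O(1)}$ time, and $\beta/\gamma<1$ because $p\ge2$. Moreover, $rh^{p-1}\le2^NN^{O(1)}$. An algorithm with the stated running time would thus solve $\kappa$-SAT in $\big(2^{\beta N/\gamma}+2^{(1-\varepsilon)N}\big)N^{O(1)}$ time for every $\kappa$, contradicting SETH. ∎

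Theorems 1 and 2 determine, under SETH, the complexity of the model in terms of $r$ and $h$ up to subpolynomial factors. They do not decide whether the logarithmic factor is necessary.
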